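# The Karger–Motwani–Sudan coloring theorem by the second-derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the coloring theorem of Karger, Motwani and Sudan, with its exact logarithmic factors and uniformly in $k$, without probability and without solving a semidefinite program. We maximize an explicit function of vertex weights by local search. A vector coloring, used only in the analysis, shows that the function has a direction of positive curvature until the heavy vertices form a large independent set. The resulting algorithm is deterministic.

## 1. Introduction

A *vector $k$-coloring* of a graph $G=(V,E)$ assigns to each vertex $v$ a unit vector $x_v$ in a Euclidean space so that
$$\langle x_u,x_v\rangle\le-\frac1{k-1}\qquad\text{for all }uv\in E .$$
Every $k$-colorable graph has one: send the colors to the vertices of a regular simplex.

**Theorem 1.** *Given an integer $k\ge2$ and a vector $k$-colorable graph with $n$ vertices and maximum degree $\Delta\ge2$, one can find in deterministic polynomial time a proper coloring with*
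$$O\Big(\min\Big\{\Delta^{1-2/k}\sqrt{\ln\Delta}\,\ln n,\ \ n^{1-3/(k+1)}\sqrt{\ln n}\Big\}\Big)$$
*colors. The implied constant is absolute, so $k$ may depend on $n$.*

With "randomized" in place of "deterministic", this is the main theorem of Karger, Motwani and Sudan [KMS]. Its core is the following statement.

**Proposition 2.** *Let $k\ge3$ and $1\le d\le n$. In a vector $k$-colorable graph with $n$ vertices and average degree at most $d$, one can find in deterministic polynomial time an independent set of size at least*
$$\frac{n}{6000\,(40d)^{1-2/k}\sqrt{\ln(40d)}} .$$

### Previous work

The simplest earlier proof I know is that of [KMS], together with its textbook versions [WS, GM]. It has four parts:

1. Solve a semidefinite program approximately, and factor the solution to obtain vectors.
2. Select the vertices with a large projection on a Gaussian vector. The analysis uses rotational invariance and two-sided Gaussian tail estimates.
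3. Remove conflicts among the selected vertices, and repeat the experiment to attain the expected size.
4. Pass to the neighborhoods of high-degree vertices, following Wigderson [W], and remove independent sets one after another.

Mahajan and Ramesh [MR] derandomized this algorithm. Halperin, Nathaniel and Zwick [HNZ] improved $\sqrt{\ln\Delta}$ to $(\ln\Delta)^{1/k}$. Feige, Langberg and Schechtman [FLS] showed that the exponent $1-2/k$ is optimal.

The exponent of $n$ has been improved by more elaborate Gaussian arguments, such as that of Arora, Chlamtáč and Charikar [ACC]. Recently Deguchi, Kawarabayashi, Yoneda and Yoneda [DKYY] obtained at most $n^{1-4/(k+2)+o(1)}$ colors for fixed $k$, using local maxima of Gaussian projections and Ehrhard's inequality. They also obtain $O(n^{0.1537})$ colors for $3$-colorable graphs. All these algorithms compute a vector coloring and then round it.

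### What is new

The new contribution is the proof of Proposition 2. It replaces parts 1–3, and the derandomization, by one second derivative and Taylor's formula. The vectors are never computed, and the only outside algorithm used is Gaussian elimination. Part 4 is kept and is proved in Section 4. The color bounds are those of [KMS]; I do not claim the later improvements.

The method has familiar antecedents. Motzkin and Straus [MS] found independent sets by optimizing vertex weights. Pipage rounding [AS] moves to the boundary of a cube along directions of convexity. Using a vector coloring to certify an eigenvalue is in the spirit of the Hoffman–Lovász bound [L]. No result from these papers is needed.

## 2. One second derivative

Let $G$ be vector $k$-colorable with $k\ge3$, and put
$$m=\frac{k-1}{k-2}\in(1,2],\qquad\text{so that}\qquad \frac1{2m-1}=1-\frac2k .$$
Give the vertices weights $p\in[0,1]^V$. Reward each vertex and penalize each edge:
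$$\Phi=\sum_{v\in V}h(p_v)-\sum_{uv\in E}w_{uv},\qquad w_{uv}=K\,(p_up_v)^m .$$
Here $K>0$, and $h(s)$ is a linear combination of powers $s^e$ with $e>1$. Write
$$W_v=\sum_{u:\,uv\in E}w_{uv},\qquad b_v=p_v^2\,h''(p_v),$$
with $b_v=0$ if $p_v=0$.

For $y\in\mathbb R^V$, let $f_y(t)$ be the value of $\Phi$ after each $p_v$ is replaced by $p_v(1+ty_v)$. Its second derivative at $0$ is the quadratic form
$$Q(y)=f_y''(0)=\sum_v b_v\,y_v^2-\sum_{uv\in E}w_{uv}\Big[m(m-1)(y_u^2+y_v^2)+2m^2y_uy_v\Big].$$

**Lemma 3.** *For every $B\subseteq V$ there are $y^1,\dots,y^N\in\mathbb R^V$, all vanishing on $B$, with $\sum_i\|y^i\|^2\le n$ and*
$$\sum_iQ(y^i)\ \ge\ \sum_{v\notin B}b_v-2\sum_{v\in B}W_v .$$

*Proof.* For $v\notin B$ let $y^i_v$ be the $i$-th coordinate of $x_v$, so that $\sum_i(y_v^i)^2=1$. Sum the bracket in $Q$ over $i$. For an edge with no end in $B$ the result is
$$2m(m-1)+2m^2\langle x_u,x_v\rangle\le 2m\Big(m-1-\frac m{k-1}\Big)=0 .$$
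For an edge with one end in $B$ it is $m(m-1)\le2$. For an edge inside $B$ it is $0$. ∎

**The idea in its simplest form.** Lemma 3 already gives the exponent $1-2/k$ in a few lines. Take $K=2$ and $h(s)=s^{1+\eta}$, where $\eta=1/\ln(4d)$. Let $p$ maximize $\Phi$ on the cube, and let $B=\{v:p_v=1\}$.

- Setting a weight to zero cannot increase $\Phi$, so $W_v\le1$ on $B$. An edge inside $B$ would have penalty $2$, so $B$ is independent.
- At a maximum, every $Q(y^i)\le0$. Lemma 3 gives $\eta\sum_{v\notin B}p_v^{1+\eta}\le2|B|$, and hence $|B|\ge\eta\Phi/3$.
- Comparison with the constant weight $p_0=(4d)^{-(1-2/k)}$ gives $\Phi\ge np_0(1/e-1/4)\ge np_0/10$.

Thus $|B|\ge n\big/\big(30\,(4d)^{1-2/k}\ln(4d)\big)$.

The next section makes two changes to this argument. An extra term in the reward permits $\eta$ of order $1/\sqrt{\ln d}$, and local search replaces the global maximum.

## 3. Proof of Proposition 2

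### The potential

Put
$$K=40,\qquad \eta=\frac1{2\sqrt{\ln(40d)}}<\frac12,\qquad \rho=1+\eta+\eta^2,\qquad \sigma=1+2\eta .$$
Then $1<\rho<\sigma<2$, and
$$2\rho-\sigma=1+2\eta^2,\qquad \rho(\rho-1)\ge\eta,\qquad 2\rho(\rho-1)-\sigma(\sigma-1)=4\eta^3+2\eta^4. \tag{1}$$
The reward has one adjustable parameter $c>0$:
$$h(s)=s^\rho+\big(2c\,s^\rho-c^2s^\sigma\big).$$
For $s>0$, the maximum of the parenthesis over $c$ is $s^{2\rho-\sigma}=s^{1+2\eta^2}$, attained at $c=s^{\rho-\sigma}$. Hence $h\le2$ on $[0,1]$, and $\Phi\le2n$.

Start with all weights equal to $p_0=(40d)^{-(1-2/k)}$ and with $c=p_0^{\rho-\sigma}$. There are at most $nd/2$ edges, so
$$\Phi\ \ge\ np_0^{1+2\eta^2}-20nd\,p_0^{2m}\ \ge\ np_0\big(e^{-1/2}-\tfrac12\big)\ >\ np_0/10. \tag{2}$$
The search never decreases $\Phi$. In particular, $\Phi$ stays positive and $p$ stays nonzero.

### One round of the search

Let $P=\sum_vp_v^\rho$ and $R=\sum_vp_v^\sigma$. First reset $c$ to $P/R$, which maximizes $\Phi$ for the current weights. Then $c^2R=cP$, and the total reward is
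$$H=\sum_vh(p_v)=(1+c)P\ \ge\ \Phi .$$
Let $B=\{v:p_v>1/2\}$. Apply the first of the following cases that holds.

**Case 1: some $v\in B$ has $W_v\ge h(p_v)$.** Set $p_v=0$. This does not decrease $\Phi$.

In the other cases,
$$0\le W_v<h(p_v)\le2\qquad\text{for all }v\in B. \tag{3}$$
An edge inside $B$ would have penalty greater than $40/16>2$. So $B$ is independent.

**Case 2: $|B|\ge\eta H/300$.** Output $B$ and stop. By (2), $|B|\ge\eta np_0/3000$, which is the required size.

**Case 3: $|B|<\eta H/300$.** We show that $\Phi$ has a direction of positive curvature. By (1) and $c^2R=cP$,
$$\sum_{v\in V}b_v=(1+2c)\rho(\rho-1)P-\sigma(\sigma-1)\,cP\ \ge\ (\eta+c\eta^3)P. \tag{4}$$
Let $T=\sum_iQ(y^i)$ be the sum in Lemma 3.

- If $B$ is empty, then (4) gives $T\ge\eta^3H$.
- If $B$ contains a vertex $v$, then $h(p_v)>0$ gives $1+2c>c^2p_v^{\sigma-\rho}\ge c^2/2$, so $c<9/2$. Hence $P\ge H/6$, and $b_u\le(1+2c)\rho(\rho-1)\le20$ for every $u$. By Lemma 3, (3) and (4),
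$$T\ \ge\ \eta P-20|B|-4|B|\ \ge\ \eta H\Big(\frac16-\frac{24}{300}\Big)\ >\ \frac{\eta H}{12}.$$

Either way $T\ge\eta^3H/3$. Since $\sum_i\|y^i\|^2\le n$, the restriction of $Q$ to $\mathbb R^{V\setminus B}$ has an eigenvalue at least $\eta^3H/(3n)$.

The form $Q$ does not involve the vectors $x_v$. So, without knowing them, we can compute a unit vector $y$ that vanishes on $B$ and satisfies
$$Q(y)\ge\frac{\eta^3H}{4n}=250\,\delta H,\qquad\text{where }\ \delta=\frac{\eta^3}{1000\,n}.$$
Replace each $p_v$ by $p_v(1+ty_v)$, taking whichever of $t=\delta$ and $t=-\delta$ gives the larger $\Phi$. Only weights at most $1/2$ move, so $p$ stays in the cube.

### Running time

In Case 3, the absolute values of the monomials of $\Phi$ sum to $(1+3c)P+\sum w_{uv}\le4H$, because $\sum w_{uv}=H-\Phi<H$. In $f_y(t)$, each monomial is multiplied by at most two factors $(1+ty_v)^e$ with $1\le e\le2$. For $|t|\le1/2$, such a factor and its first three derivatives have absolute value at most $4$. The product rule gives $|f_y'''|\le8\cdot16\cdot4H=512H$. By Taylor's formula,
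$$\frac{f_y(\delta)+f_y(-\delta)}2\ \ge\ \Phi+125\,\delta^3H-\frac{512}6\,\delta^3H\ \ge\ (1+\delta^3)\,\Phi .$$
Since $n/(400d)\le\Phi\le2n$, Case 3 occurs $O(\delta^{-3}\ln(800d))$ times. Case 1 occurs at most $n$ times, because a zero weight stays zero. So the search reaches Case 2 after polynomially many rounds. ∎

**Arithmetic.** It suffices to compute with relative error $\xi=(2n)^{-C}$ for a large absolute constant $C$. This perturbs $\Phi$, the tests and the coefficients of $Q$ by $O(\xi H)$, which the slack in the inequalities above absorbs. A nonzero weight shrinks by less than a factor $2$ per round, so all numbers have polynomial length.

To find $y$, complete squares (symmetric Gaussian elimination) in a rational approximation of
$$\frac{0.3\,\eta^3H}{n}\,\|y\|^2-Q(y)$$
on $\mathbb R^{V\setminus B}$. This form is not positive semidefinite, so elimination yields a vector on which it is negative. Normalize that vector.

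## 4. From independent sets to colorings

This section follows [W] and [KMS].

**Lemma 4.** *A vector $2$-colorable graph is bipartite. If $k\ge3$, the neighborhood of any vertex in a vector $k$-colorable graph induces a vector $(k-1)$-colorable graph.*

*Proof.* For $k=2$, adjacent vectors are antipodal, so there is no odd cycle.

For $k\ge3$, put $a=1/(k-1)$ and fix a vertex $v$. For each neighbor $u$ let $z_u=x_u-\langle x_u,x_v\rangle x_v$. For neighbors $u,u'$ of $v$, possibly equal,
$$\langle z_u,z_{u'}\rangle=\langle x_u,x_{u'}\rangle-\langle x_u,x_v\rangle\langle x_{u'},x_v\rangle\le\langle x_u,x_{u'}\rangle-a^2 .$$
So $\|z_u\|^2\le1-a^2$, and $\langle z_u,z_{u'}\rangle\le-a-a^2$ on edges. After normalization, the inner products on edges are at most $-a/(1-a)=-1/(k-2)$. A vertex with $z_u=0$ is isolated in the neighborhood and may receive any unit vector. ∎

**Proof of Theorem 1.** For $k=2$, two colors suffice by Lemma 4. Every $n$-vertex graph is vector $n$-colorable, and both bounds increase with $k$. So assume $3\le k\le n$.

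In any induced subgraph on $i\ge1$ vertices, we can find independent sets of sizes at least
$$g_1(i)=\frac{\gamma\, i}{\Delta^{1-2/k}\sqrt{\ln\Delta}}\qquad\text{and}\qquad g_2(i)=\frac{\gamma\, i^{3/(k+1)}}{\sqrt{\ln n}},$$
where $\gamma>0$ is an absolute constant. The first is Proposition 2 with $d=\min(\Delta,i)$.

For the second, put $s=i^{3/(k+1)}$. Starting from $j=k$, maintain a vector $j$-colorable induced subgraph with at least $s^{(j+1)/3}$ vertices. While $j\ge3$ and this subgraph has a vertex of degree at least $s^{j/3}$, pass to that vertex's neighborhood in it and decrease $j$ by one. Lemma 4 preserves the invariant.

If we reach $j=2$, the larger side of a bipartition has at least $s/2$ vertices. If we stop earlier, Proposition 2 with $j$ in place of $k$ and $d=s^{j/3}$ gives an independent set of size
$$\Omega\left(\frac{s^{(j+1)/3}}{s^{(j-2)/3}\sqrt{\ln n}}\right)=\Omega\left(\frac s{\sqrt{\ln n}}\right).$$

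Now repeatedly give a new color to the larger of the two sets and remove it. Let $g$ be $g_1$ or $g_2$; both are increasing. A round that starts with $i$ vertices removes $r\ge g(i)$ of them, so $\sum_{l=i-r+1}^{i}1/g(l)\ge1$. The number of colors is therefore at most $\sum_{l=1}^n1/g(l)$. The two bounds follow from
$$\sum_{l=1}^n\frac1l\le1+\ln n\qquad\text{and}\qquad\sum_{l=1}^n l^{-3/(k+1)}\le\int_0^n t^{-3/(k+1)}\,dt\le4\,n^{1-3/(k+1)} .\qquad∎$$
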